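\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}\newcommand{\cM}{\mathcal M}\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}\newcommand{\cH}{\mathcal H}\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[The discrete spectrum of Arthur's truncation]
{On the discrete spectrum of Arthur's truncation for $GL(n)$\\
and the zeros of systems of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

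\begin{document}
\begin{abstract}
We prove that the image of Arthur's truncation operator for $GL(n)$ over a number
field, at level one and with parameter $t\rho^\vee$ for any $t\ge0$, has an
orthogonal basis of truncated Hecke eigenforms. The place of the continuous
spectrum is taken by systems of equations of Bethe type in completed
$L$-functions. We deduce analogues of the Riemann hypothesis for these systems.
For $n=2$ they define the zeros of the constant term of the Eisenstein series and
of Weng's zeta function.
\end{abstract}
\maketitle

\section{Introduction}

Truncated Eisenstein series give rise to combinations of zeta functions whose
zeros lie on a line. In rank one there is a self-adjoint operator behind this
phenomenon. We recall that case first.

Put $\hat\zeta(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $\xi(s)=s(s-1)\hat\zeta(s)$.
For $t\ge0$ let
\[
a(s,t)=e^{ts}\hat\zeta(2s)+e^{t(1-s)}\hat\zeta(2s-1),\qquad
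Z(s,t)=\frac{e^{t(s-1)}\xi(2s)-e^{-ts}\xi(2s-1)}{2(2s-1)}.
\]
The first function is the constant term, at height $e^t$, of the completed
Eisenstein series of $SL(2,\Z)$. The second is $s(s-1)$ times the integral of the
truncated series. Hejhal \cite{He} proved that the nonreal zeros of $a(s,t)$ lie on
$\Re(s)=1/2$. Lagarias and Suzuki \cite{LS} proved that all zeros of $Z(s,t)$ are
simple and lie on this line; see also Ki \cite{Ki}. Hejhal's theorem is explained
by the pseudo-Laplacian of Lax--Phillips \cite{LP} and Colin de Verdi\`ere
\cite{CdV}. Its eigenfunctions are the cusp forms and the truncated Eisenstein
series at the zeros of $a(s,t)$, and they form an orthogonal basis of the image of
the truncation operator. See \cite{Mu,Wa} for other rank one situations.

Weng \cite{We} generalized $Z(s,0)$ to higher rank by taking residues of a
truncated period until one variable is left. Ki, Komori and Suzuki \cite{KKS}
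proved that all but finitely many zeros of the resulting functions are simple and
on the critical line, under a volume hypothesis if the group is not $SL(n)$; see
also \cite{We2}. Their method is asymptotic, and they single out the low-lying
zeros as the harder problem. It also fixes the truncation parameter at $0$, and it
involves no operator.

In this paper we pass to higher rank in a different way. We keep all the
variables, impose as many equations as there are variables, and generalize the
spectral theorem itself. This treats all zeros at once, for every $t\ge0$.
\medskip

Let $F$ be a number field with ad\`ele ring $\A$. Let $G=GL(n)$, $n\ge2$, and let
$K=K_\infty K_f$ be the standard maximal compact subgroup of $G(\A)$. Put
$[G]=\R_{>0}G(F)\backslash G(\A)$. Fix an irreducible representation $\kappa$ of $K$
which is trivial on $K_f$, and let $L^2_\kappa$ be the $\kappa$-isotypic part of
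$L^2([G])$. Let $\cH$ be the commutative $*$-algebra generated by the Hecke
operators at all finite places and by the center of the enveloping algebra at
infinity. An \emph{eigenform} is an automorphic form of type $\kappa$ on $[G]$, not
necessarily square integrable, which is an eigenfunction of $\cH$.

Fix $t\ge0$ and $\epsilon\in\C$ with $\epsilon^n=1$. Let $\Lambda=\Lambda^T$ be
Arthur's truncation operator \cite{Ar} for $T=t\rho^\vee$, where $\rho^\vee$ is half
the sum of the positive coroots. It is an orthogonal projection of $L^2_\kappa$
(Lemma \ref{lem:trunc}).

For $0<p<n$ let $P=MU$ be the standard parabolic subgroup of type $(p,n-p)$, and let
$\bar P$ be its opposite. Let $a_P\in M(\A)$ be the element whose two blocks are
positive real scalars with determinants of idelic norm $e^{tp(n-p)/2}$ and
$e^{-tp(n-p)/2}$. Put
\[
C_Pf(y)=\delta_P(a_Py)^{-1/2}\int_{U(F)\backslash U(\A)}f(ua_Py)\,du
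\qquad(y\in M(\A)K),
\]
where the modulus $\delta_P$ is extended to be right $K$-invariant. Define
$C_{\bar P}$ in the same way, with $a_{\bar P}=a_P^{-1}$. We call $f$
\emph{periodic} if
\begin{equation}\label{eq:periodic}
C_{\bar P}f=\epsilon^p\,C_Pf\qquad\text{for all }0<p<n.
\end{equation}
Cusp forms are periodic. For $n=2$, $F=\Q$, trivial $\kappa$ and $\epsilon=-1$, the
condition says that the normalized constant term is odd about the height $e^t$.

\begin{theorem}[Discrete decomposition]\label{thm1}
Let $F$, $n$, $\kappa$, $t$ and $\epsilon$ be as above.
\begin{enumerate}
\item The operator $\Lambda$ is injective on periodic automorphic forms of type
$\kappa$. For two such forms and $h\in\cH$ we have
$\la\Lambda h\Psi,\Lambda\Psi'\ra=\la\Lambda\Psi,\Lambda h^*\Psi'\ra$.
\item There are periodic eigenforms $\Psi_j$ such that the $\Lambda\Psi_j$ form an
orthonormal basis of $\Lambda L^2_\kappa$. Only finitely many of them have Casimir
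eigenvalue in a given bounded set.
\end{enumerate}
\end{theorem}

A compactly supported $f\in L^2_\kappa$ is fixed by $\Lambda$ once $t$ is large. Then
\[
\|f\|^2=\sum_j|\la f,\Psi_j\ra|^2,
\]
which is an exact Plancherel formula with no continuous part. To the best of our
knowledge, Theorem \ref{thm1} is new for every $n\ge3$.

For Eisenstein series, \eqref{eq:periodic} becomes a system of equations in
$L$-functions. Let $n=n_1+\dots+n_r$. Let $\pi_i$ be a cuspidal automorphic
representation of $GL(n_i,\A)$ which is trivial on $\R_{>0}$ and spherical at all
places. Put
\[
S_{ij}(s)=e^{-tn_in_js}\,
\frac{\hat L(s,\pi_i\times\tilde\pi_j)}{\hat L(s+1,\pi_i\times\tilde\pi_j)},
\]
where $\hat L$ includes the gamma factors and the factor $|d_F|^{n_in_js/2}$.

\begin{theorem}[Modified Riemann hypothesis]\label{thm2}
Let $s\in\C^r$ satisfy $\sum n_is_i=0$. Suppose that the pairs $(\pi_i,s_i)$ are
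distinct, that $S_{ij}$ is holomorphic at $s_i-s_j$ for all $i\ne j$, and that
\begin{equation}\label{eq:betheL}
\prod_{j\ne i}S_{ij}(s_i-s_j)=\epsilon^{n_i}\qquad(1\le i\le r).
\end{equation}
Then the set of pairs $(\pi_i,s_i)$ is stable under
$(\pi,s)\mapsto(\pi,-\bar s)$. In particular $\Re(s_i)=0$ whenever $\pi_i$ occurs
only once among $\pi_1,\dots,\pi_r$.
\end{theorem}

For $F=\Q$, $n=r=2$ and $\epsilon=-1$ this is Hejhal's theorem.

For a suitable $\kappa$ the basis is completely explicit. Let $F=\Q$, and let
$\kappa_0$ be the representation of $O(n)$ on harmonic polynomials of degree $n$,
twisted by the determinant. Let $V$ be the space of functions of type $\kappa_0$ on
$\{\pm1\}^n\backslash O(n)$, and let $E(s,v)$, $v\in V$, be the Borel Eisenstein
series (Section \ref{sec:thm3}). Let $L^2_0\subset L^2_{\kappa_0}$ be the part with
cuspidal support on the Borel subgroup. Put
\[
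\Theta(s)=e^{-ts}\frac{\xi(s)}{\xi(s+1)},\qquad
J(s_1,\dots,s_n)=\sum_{\Gamma}\prod_{\{i,j\}\in\Gamma}
\Bigl(t+2\Re\frac{\xi'}{\xi}(1+s_i-s_j)\Bigr),
\]
where $\Gamma$ runs over the trees with vertex set $\{1,\dots,n\}$. Let $\mathcal Z$
be the set of $s\in\C^n$ with $\sum s_i=0$ such that $\Theta$ is holomorphic at
every $s_i-s_j$ and
\begin{equation}\label{eq:bethexi}
\prod_{j\ne i}\Theta(s_i-s_j)=\epsilon\qquad(1\le i\le n).
\end{equation}

\begin{theorem}[Riemann hypothesis and spectral interpretation]\label{thm3}
Every $s\in\mathcal Z$ is purely imaginary and is a simple solution of
\eqref{eq:bethexi}. Let $s$ run over the points of $\mathcal Z$ with
$\Im(s_1)>\dots>\Im(s_n)$, and let $v$ run over an orthonormal basis of $V$. Then
the functions
\[
J(s)^{-1/2}\,\Lambda E(s,v)
\]
form an orthonormal basis of $\Lambda L^2_0$.
\end{theorem}

For $n=2$ and $\epsilon=1$, the nonzero solutions are given by the zeros of
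$Z(s_1+1/2,t)$. The location of $\mathcal Z$ follows quickly from an inequality
of \cite{LS}; the substance of the theorem is the basis.

\begin{remark}
For $n\ge3$ the system \eqref{eq:bethexi} and Weng's functions of one variable are
different generalizations of $Z(s,0)$. We do not prove Conjecture 2 of \cite{KKS},
which concerns the latter.
\end{remark}

\begin{remark}
Equations of the shape \eqref{eq:bethexi} are known from the Bethe ansatz for the
Bose gas. The convexity argument of Section \ref{sec:thm3} is that of Yang and Yang
\cite{YY}, and $J$ is the analogue of the Gaudin determinant \cite{Ko}. For
completeness and for the role of alcoves in that theory see \cite{Do,EOS}, and for
a counterpart of Theorem \ref{thm2} see \cite{Vl}. In the language of \cite{KSV},
spherical periodic functions with $t=0$ and $\epsilon=1$ are traces on the Hall
algebra. The operator $\cP$ below resembles the invariant form of Drinfeld and Wang
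\cite{DW}, which also pairs constant terms along opposite parabolic subgroups.
\end{remark}

Section \ref{sec:def} contains the definitions, and Section \ref{sec:outline} an
outline. Sections \ref{sec:one} to \ref{sec:three} carry out the three steps of the
proof of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in
Sections \ref{sec:thm2} and \ref{sec:thm3}. A lemma on truncation with small $t$ is
left to Section \ref{sec:trunc}.

\section{Definitions and basic properties}\label{sec:def}

All functions are measurable, invariant under the central $\R_{>0}$ and right
$K_f$-invariant. We identify functions which agree almost everywhere. Inner
products are linear in the first variable.

\subsection{Operators attached to parabolic subgroups}
A Levi subgroup $M$ containing the diagonal torus $M_0$ is given by a partition of
$\{1,\dots,n\}$ into blocks. Number the blocks $1,\dots,r$, and let $n_1,\dots,n_r$
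be their sizes. Let $A_M\simeq\R_{>0}^r$ be the group of positive real block
scalars. Put $Y_M=\R_{>0}M(F)\backslash M(\A)K$, so that $Y_G=[G]$. Define
\[
H:Y_M\to\mathfrak a_M=\Bigl\{H\in\R^r:\sum H_i=0\Bigr\},\qquad
H_i(mk)=\log|\det m_i|-\frac{n_i}{n}\log|\det m|.
\]
The parabolic subgroups with Levi factor $M$ correspond to the linear orders
$\sigma$ on the blocks: the block $(i,j)$ lies in the unipotent radical of
$P_\sigma$ if $i<_\sigma j$. We use $\sigma$ and $P_\sigma$ interchangeably. Let
$a_\sigma\in A_M$ be the element of determinant $1$ with
\begin{equation}\label{eq:a}
H(a_\sigma)=\frac t2\sum_{i<_\sigma j}n_in_j(e_i-e_j).
\end{equation}
If $P_\sigma$ is standard, this is the projection of $T$.

For a function $\phi$ on $Y_M$ and $P=MU$, define $\phi^P$ on $G(\A)$ by
\[
\phi^P(ua_Py)=\delta_P(a_Py)^{1/2}\phi(y)\qquad(u\in U(\A),\ y\in M(\A)K).
\]
This is well defined because $U(\A)\cap K$ lies in the normal subgroup $K_f$ of
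$K$. It is here that we need level one. Every left $U(\A)M(F)$-invariant function
is of this form. We define operators $\theta_P$, $C_P$ and, for $P'=MU'$,
$c_{P'|P}$ by
\begin{gather*}
\theta_P\phi(x)=\sum_{\gamma\in P(F)\backslash G(F)}\phi^P(\gamma x),\qquad
(C_Pf)^P(x)=\int_{U(F)\backslash U(\A)}f(ux)\,du,\\
(c_{P'|P}\phi)^{P'}(x)=\int_{(U'\cap\bar U)(\A)}\phi^P(ux)\,du.
\end{gather*}
The rational points of a unipotent group have covolume $1$. The measure on $Y_M$
comes from the Iwasawa decomposition and does not depend on $P$. All these
operators are equivariant under the group $W$ of permutation matrices, which acts
by $(w\phi)(y)=\phi(w^{-1}y)$.

Let $Q$ be a parabolic subgroup with Levi factor $L\supset M$. Let $\sigma_Q$ be
the order which arranges the blocks of $L$ as $Q$ does and agrees with $\sigma$
inside each of them. Let $\theta^L_\sigma$ be the analogue of $\theta_\sigma$ for
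$P_\sigma\cap L\subset L$. It takes functions on $Y_M$ to functions on $Y_L$, and it
uses the element $a^L_\sigma$ defined by keeping in \eqref{eq:a} only the pairs
inside one block of $L$. Then $a_{\sigma_Q}=a_Qa_\sigma^L$. We have the standard
identities
\begin{gather}
\la\theta_P\phi,f\ra=\la\phi,C_Pf\ra,\qquad
\la c_{P'|P}\phi,\psi\ra=\la\phi,c_{P|P'}\psi\ra,\label{eq:adj}\\
\theta_Q\theta^L_\sigma=\theta_{\sigma_Q},\qquad
c_{Q'|Q}\,\theta^L_\sigma=\theta^L_\sigma\,c_{\sigma_{Q'}|\sigma_Q},\label{eq:stages}\\
c_{\sigma''|\sigma'}\,c_{\sigma'|\sigma}=c_{\sigma''|\sigma}
\quad\text{if no pair of blocks is reversed twice}.\label{eq:GK}
\end{gather}
They hold for nonnegative functions, and hence whenever the integrals converge
absolutely.

For $\lambda\in\R^r$ put
$\|\phi\|_\lambda=\operatorname{ess\,sup}|\phi|e^{-\la\lambda,H\ra}$, where
$\la\lambda,H\ra=\sum\lambda_iH_i$.

\begin{lemma}\label{lem:c}
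Suppose that $i$ immediately precedes $j$ in $\sigma$, and that $\sigma'$ is
obtained by exchanging them. Then $c_{ij}:=c_{\sigma'|\sigma}$ depends only on $M$
and $(i,j)$. There is $R_0$ such that
$\|c_{ij}\phi\|_\lambda\le\frac12\|\phi\|_\lambda$ whenever
$\lambda_i-\lambda_j\ge R_0$.
\end{lemma}
\begin{proof}
Let $L$ be obtained from $M$ by merging the blocks $i$ and $j$, and let
$Q\supset P_\sigma$ have Levi factor $L$. The integral is over a subgroup of
$L(\A)$. It commutes with $a_Q$, and the factor $\delta_Q^{1/2}$ cancels. What
remains is expressed by the Iwasawa decomposition of $L(\A)$ and by
$a^L_\sigma$, $a^L_{\sigma'}$. By \eqref{eq:a} these do not depend on $Q$. It is
here that we need $T$ to be a multiple of $\rho^\vee$.

The operator $c_{ij}$ preserves positivity. With $d=\lambda_i-\lambda_j$, it
multiplies $e^{\la\lambda,H\ra}$ by
\[
e^{-tn_in_jd}\int_{\mathrm{Mat}_{n_j\times n_i}(\A)}
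e^{-(d+(n_i+n_j)/2)\,\ell(u)}\,du,
\]
where $e^{\ell(u)}$ is the adelic norm of the vector of maximal minors of $(u\ \,1)$.
The integral converges for large $d$. We have $\ell\ge0$, and $\ell(u)>0$ if
$u_\infty\ne0$. So the expression tends to $0$ as $d\to\infty$.
\end{proof}

We call $\lambda$ \emph{$\sigma$-deep} if $\lambda_i-\lambda_j\ge R_0$ for all
$i<_\sigma j$. We take $R_0>n$, so that Eisenstein series converge at deep points.

\subsection{Function spaces}
Let $\|\cdot\|$ be the usual height on $Y_M$, minimized over $\R_{>0}M(F)$. For
functions on $[G]$ put $|f|_N=\operatorname{ess\,sup}|f(x)|\,\|x\|^N$. Among the
functions of type $\kappa$, let $\cS$ be the space of those with $|f|_N<\infty$ for
all $N$, and $\cM$ the space of those with $|f|_{-N}<\infty$ for some $N$. Let
$\cT\subset\cM$ be the space of smooth functions all of whose derivatives are
$O(\|x\|^N)$ with a common $N$.

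For $P=MU$, write $H_P(uy)=H(y)$. By reduction theory
\begin{equation}\label{eq:red}
e^{\la\mu,H_P(x)\ra}\ll\|x\|^{N(\mu)}\quad\text{if $\mu$ is dominant for $P$}.
\end{equation}
If $\lambda$ is $P$-deep, then $\theta_Pe^{\la\lambda,H\ra}$ has moderate growth.
Consequently $\theta_P$ preserves rapid decrease. See \cite[I.2, II.1]{MW}.

Let $\pi$ be a cuspidal automorphic representation of $M(\A)$ trivial on $A_M$. Let
$V_\pi$ be the finite dimensional space of functions $v$ of type $\kappa$ on
$A_M\backslash Y_M$ such that every $m\mapsto v(mk)$ belongs to $\pi$. We regard a
map $\phi:\mathfrak a_M\to V_\pi$ as a function on $Y_M$, and call such functions
\emph{cuspidal}. The operators $c_{ij}$ preserve this class. Let $\cD_M$ be the set
of cuspidal $\phi$ with $\phi(H)=O(e^{-R|H|})$ for all $R$. We use two facts.

First, a function of type $\kappa$ and of moderate growth on $Y_L$ vanishes if it
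is orthogonal to all $\theta^L_\sigma\phi$ with $M\subset L$ and $\phi\in\cD_M$
\cite[I.3.4]{MW}.

Second, if $\phi$ is cuspidal and $\|\phi\|_\lambda<\infty$ for a $\sigma$-deep
$\lambda$, then for $Q$ with Levi factor $L\supset M_0$
\begin{equation}\label{eq:ct}
C_Q\theta_\sigma\phi=\sum_w w\,\theta^{L'}_\sigma c_{\sigma_{Q'}|\sigma}\phi,
\qquad Q'=w^{-1}Qw,\quad L'=w^{-1}Lw.
\end{equation}
Here $w$ runs over the classes in $W_L\backslash W$ with $M\subset L'$. This is the
Bruhat computation of \cite[II.1.7]{MW}.

\subsection{Hecke operators}
On functions of type $\kappa$, the Casimir operator $\Omega$ is the Laplacian of a
homogeneous vector bundle plus a constant. Let $f_b$ solve
$\partial_b^2f_b=\Omega f_b$ with initial value $f$ and initial velocity $0$. For an
even $g\in C_c^\infty(\R)$ with $g\ge0$ and $\int g=1$, put
$R_gf=\int g(b)f_b\,db$.

By ellipticity and finite propagation speed, $R_g$ is the right convolution with a
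smooth compactly supported function. It is self-adjoint, commutes with $\cH$,
preserves $\cS$, and maps $\cM$ to $\cT$. We write $g\to\delta$ when the support of
$g$ shrinks to $0$. Then $R_g\to1$ strongly on $L^2_\kappa$, and by finite
propagation speed also on $L^2_\kappa(\|x\|^Ndx)$ for every real $N$.

\begin{lemma}\label{lem:hecke}
Let $R=h$ or $R=hR_g$ with $h\in\cH$. There is an operator $R_M$ such that
$R\phi^P=(R_M\phi)^P$ for all $P$ with Levi factor $M$. Hence $\theta_P$, $C_P$ and
$c_{ij}$ commute with $R$ and $R_M$, and $R$ preserves periodicity.
\end{lemma}
\begin{proof}
For $h\in\cH$, the operator $h_M$ is given by the normalized Satake and
Harish-Chandra homomorphisms, which do not depend on $P$. For smooth $\phi$, the
wave with initial value $\phi^P$ has the form $\phi_b^P$ by uniqueness, and
$\partial_b^2\phi_b=\Omega_M\phi_b$. So $\phi_b^{P'}$ is the wave with initial value
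$\phi^{P'}$. This settles $hR_g$ on smooth functions, and on locally integrable
ones by continuity. The operators $\theta_P$, $C_P$, $c_{P'|P}$ are defined by left
translations, so they commute with $R$.
\end{proof}

\subsection{Truncation}
For an order $\tau=(\tau_1,\dots,\tau_r)$ put
$h_k^\tau=H_{\tau_1}+\dots+H_{\tau_k}$. Let $\hat\chi_\tau$ be the characteristic
function of the set where $h^\tau_k>0$ for all $0<k<r$. In our notation
\[
\Lambda=\sum_{Q\ \mathrm{standard}}(-1)^{r(Q)-1}\,\theta_Q\,\hat\chi_Q\,C_Q,
\]
where $r(Q)$ is the number of blocks. Arthur assumes that $T$ is sufficiently
regular. In Section \ref{sec:trunc} we check the following for all $t\ge0$.

\begin{lemma}\label{lem:trunc}
\begin{enumerate}
\item The operator $\Lambda$ preserves $\cS$ and $\cM$, is idempotent, and is
self-adjoint for the pairing between them. It thus defines an orthogonal
projection of $L_\kappa^2$.
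\item If $\Lambda f=f$, then $C_\tau f=0$ wherever some $h_k^\tau$ is positive.
\item The operator $\Lambda$ maps $\cT$ continuously to $\cS$.
\item The operator $R_g$ maps $\Lambda L^2_\kappa$ to $\cS$, and is compact for each
norm $|\cdot|_N$.
\end{enumerate}
\end{lemma}

\section{Outline of the proof}\label{sec:outline}

It helps to think of $\Lambda$ as restriction to the convex hull of $WT$, as
Casselman does \cite{Ca}. For $T=t\rho^\vee$ this polytope is a permutohedron. It
tiles space by lattice translations, and so has an orthogonal basis of
exponentials. Condition \eqref{eq:periodic} glues its opposite faces. We imitate
the theory of Fourier series on the resulting torus.
\medskip

\noindent\textbf{1.} We construct an operator $\cP:\cS\to\cM$ which plays the role
of summation over the lattice. It is symmetric, commutes with the Hecke operators,
and satisfies $\Lambda\cP f=f$ for $f\in\Lambda\cS$. For $n=2$ it is
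\[
\cP f=f+\sum_{k\ge1}\epsilon^{-k}\,\theta_P\,c_{12}^{\,k-1}\,C_{\bar P}f.
\]

\noindent\textbf{2.} We prove that $\cP f$ is periodic, and that
$\cP\Lambda\Psi=\Psi$ for every periodic $\Psi\in\cT$. This is the main point. On
cuspidal data, $\Lambda\cP$ is a sum over pairs consisting of an alcove and one of
its vertices. For every alcove but one, the sum over the vertices is zero.
\medskip

\noindent\textbf{3.} We use $\Lambda$ and $\cP$ to transport the Hecke action from
periodic functions to $\Lambda L^2_\kappa$, and apply the spectral theorem for
compact operators.
\medskip

All series and integrals in these steps converge absolutely. No analytic
continuation is used in the proof of Theorem \ref{thm1}.

\section{The first step of the proof of Theorem \ref{thm1}}\label{sec:one}

\subsection{Alcoves}
Let $M$ have $r$ blocks. The hyperplanes $b_i-b_j\in\Z$ divide $\R^r/\R\one$ into
open simplices, the alcoves. Their vertices form the lattice $X_M=\Z^r/\Z\one$. The
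alcoves with vertex $\nu$ correspond to the orders $\tau$:
\[
B(\nu,\tau)=\{b:\ b_{\tau_1}-\nu_{\tau_1}<\dots<b_{\tau_r}-\nu_{\tau_r}
<b_{\tau_1}-\nu_{\tau_1}+1\}.
\]
If $\tau=IJ$ is the concatenation of two words, then
\begin{equation}\label{eq:rot}
B(\nu,IJ)=B(\nu-\one_I,JI),
\end{equation}
and all vertices of the alcove arise in this way.

Given alcoves $B$ and $B'$, choose a minimal gallery from $B$ to $B'$, that is, one
which crosses no hyperplane twice. Apply $c_{ij}$ each time $b_i-b_j$ increases
through an integer. Denote the composite by $c(B',B)$. By \eqref{eq:GK},
\[
c(B(\nu,\tau),B(\nu,\sigma))=c_{\tau|\sigma}.
\]
Any two minimal galleries with the same ends are related by braid moves. A braid
move takes place among alcoves with a common vertex, so it does not change the
composite. Thus $c(B',B)$ is well defined. It is invariant under translation by
$X_M$, and its adjoint is $c(B,B')$ by \eqref{eq:adj}.

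\subsection{The operator $\cP$}
Put $X=X_{M_0}=\Z^n/\Z\one$. We identify $X_M$ with the set of $\nu\in X$ which are
constant on the blocks of $M$. Put $\eta(\nu)=\epsilon^{-(\nu_1+\dots+\nu_n)}$.

For $\nu\in X$ let $L_\nu$ be the Levi subgroup whose blocks are the level sets of
$\nu$. Let $Q_\nu$ arrange these blocks by decreasing value of $\nu$, so that
$Q_{-\nu}=\bar Q_\nu$. Using the alcoves of $L_\nu$, put
\[
c_\nu=c\bigl(B(\nu,Q_\nu),\,B(0,\bar Q_\nu)\bigr).
\]
For blocks $I,J$ of $L_\nu$ with $\nu_I>\nu_J$, the difference $b_I-b_J$ moves from
$(0,1)$ to $(\nu_I-\nu_J-1,\nu_I-\nu_J)$. So $c_\nu$ consists of $\nu_I-\nu_J-1$
factors $c_{IJ}$ for each such pair.

\begin{definition}
For $f\in\cS$ we put
\[
\cP f=\sum_{\nu\in W\backslash X}\eta(\nu)\,\theta_{Q_\nu}\,c_\nu\,C_{\bar Q_\nu}f.
\]
\end{definition}

Each term depends only on the orbit of $\nu$, and the term $\nu=0$ is $f$.

\begin{proposition}\label{prop:one}
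\begin{enumerate}
\item The series converges absolutely, and $|\cP f|_{-N}\ll|f|_N$ for some $N$.
\item We have $\la\cP f,f'\ra=\la f,\cP f'\ra$ for $f,f'\in\cS$, and $\cP$ commutes
with every $hR_g$.
\item We have $\la\cP f,f'\ra=\la f,f'\ra$ for $f,f'\in\Lambda\cS$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Fix a standard $Q$ and a $Q$-deep $\lambda$. Write
$\delta_Q^{1/2}=e^{\la\rho_Q,H\ra}$. Then $\rho_Q-\lambda$ is dominant for $\bar Q$, so
\eqref{eq:red} gives $\|C_{\bar Q}f\|_\lambda\ll|f|_N$. By Lemma \ref{lem:c}, if
$Q_\nu=Q$, then the norm of $c_\nu$ for $\|\cdot\|_\lambda$ is at most
$\prod_{\nu_I>\nu_J}2^{-(\nu_I-\nu_J-1)}$. These bounds are summable over $\nu$.
Finally $\theta_Qe^{\la\lambda,H\ra}$ has moderate growth.

(2) By \eqref{eq:adj},
\begin{equation}\label{eq:form}
\la\cP f,f'\ra=\sum_{\nu\in W\backslash X}\eta(\nu)\,
\la c_\nu C_{Q_{-\nu}}f,\,C_{Q_\nu}f'\ra.
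\end{equation}
The adjoint of $c_\nu$ is $c(B(0,Q_{-\nu}),B(\nu,Q_\nu))$, which equals $c_{-\nu}$
after translation by $-\nu$. Also $\overline{\eta(\nu)}=\eta(-\nu)$. This proves the
symmetry. The second assertion follows from Lemma \ref{lem:hecke}.

(3) Let $\nu\ne0$, and let $I$ be the first block of $Q=Q_\nu$. By Lemma
\ref{lem:trunc}(2), $C_Qf'$ vanishes where $H_I>0$, and $\psi=C_{\bar Q}f$ vanishes
where $H_I<0$. For $d>0$ the point $\lambda+de_I$ is again $Q$-deep. Hence
\[
\|c_\nu\psi\|_{\lambda+de_I}\le\|\psi\|_{\lambda+de_I}\le\|\psi\|_\lambda.
\]
Letting $d\to\infty$, we see that $c_\nu\psi$ vanishes where $H_I<0$. The set
$H_I=0$ has measure zero, so the term $\nu$ of \eqref{eq:form} is zero.
\end{proof}

\section{The second step of the proof of Theorem \ref{thm1}}\label{sec:two}

The aim of this section is the following result. Let $\cT^\epsilon$ be the space
of periodic functions in $\cT$.

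\begin{proposition}\label{prop:two}
\begin{enumerate}
\item For $f\in\cS$, the function $\cP f$ is periodic.
\item For $\Psi\in\cT^\epsilon$ we have $\cP\Lambda\Psi=\Psi$.
\end{enumerate}
\end{proposition}

Fix $M$ and $\sigma$, and put $B_0=B(0,\sigma)$. For $\nu\in X_M$ put
$\sigma^\nu=\sigma_{Q_\nu}$. Equivalently, $\sigma^\nu$ is the order in which the
numbers $b_i-\nu_i$ increase, for any $b\in B_0$.

\begin{lemma}\label{lem:P}
For $\phi\in\cD_M$ we have, with absolute convergence,
\[
\cP\theta_\sigma\phi=\sum_{\nu\in X_M}\eta(\nu)\,
\theta_{\sigma^\nu}\,c(B(\nu,\sigma^\nu),B_0)\,\phi.
\]
Every factor $c_{ij}$ of $c(B(\nu,\sigma^\nu),B_0)$ has $\nu_i>\nu_j$.
\end{lemma}
\begin{proof}
Insert \eqref{eq:ct} into the definition of $\cP$. The pairs consisting of an orbit
representative $\nu$ and a class $W_{L_\nu}w$ with $M\subset w^{-1}L_\nu w$
correspond bijectively to the points $w^{-1}\nu$ of $X_M$. Hence
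\[
\cP\theta_\sigma\phi=\sum_{\nu\in X_M}\eta(\nu)\,\theta_{Q_\nu}\,c_\nu\,
\theta_\sigma^{L_\nu}\,c_{\sigma^{-\nu}|\sigma}\,\phi.
\]
To an alcove $B(\nu',Q)$ of $L_\nu$ attach the alcove $B(\nu',\sigma_Q)$ of $M$. This
is consistent with \eqref{eq:rot}. By \eqref{eq:stages} we may move
$\theta^{L_\nu}_\sigma$ to the left through the factors of $c_\nu$, one at a time.
Then $c_\nu$ becomes the composite along a gallery of alcoves of $M$ from
$B(0,\sigma^{-\nu})$ to $B(\nu,\sigma^\nu)$. Each step of this gallery increases a
difference $b_i-b_j$ with $\nu_i>\nu_j$. The same is true of a minimal gallery from
$B_0$ to $B(0,\sigma^{-\nu})$, whose composite is $c_{\sigma^{-\nu}|\sigma}$. So the
two galleries together form a minimal one. Finally
$\theta_{Q_\nu}\theta_\sigma^{L_\nu}=\theta_{\sigma^\nu}$.
\end{proof}

The next lemma is the formula of Langlands and Arthur for a truncated cuspidal
Eisenstein series \cite[\S4]{Ar}. For orders $\tau$ and $\sigma'$, let $D$ be the set
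of $0<k<r$ with $\tau_{k+1}<_{\sigma'}\tau_k$, and put
\[
\chi_{\tau,\sigma'}=\prod_{k\in D}\bigl(-\one[h_k^\tau>0]\bigr)
\prod_{0<k<r,\ k\notin D}\one[h^\tau_k\le0].
\]
Since $H=\sum_kh_k^\tau(e_{\tau_k}-e_{\tau_{k+1}})$, on the support of
$\chi_{\tau,\sigma'}$ we have
\begin{equation}\label{eq:decay}
\la\lambda,H\ra\le-R\sum_k|h_k^\tau|
\quad\text{if $\lambda_i-\lambda_j\ge R$ for all $i<_{\sigma'}j$}.
\end{equation}

\begin{lemma}\label{lem:L}
Let $\psi$ be cuspidal, with $\|\psi\|_\lambda<\infty$ for all $\sigma'$-deep
$\lambda$. Then
\[
\Lambda\theta_{\sigma'}\psi=\sum_\tau
\theta_\tau\bigl(\chi_{\tau,\sigma'}\,c_{\tau|\sigma'}\psi\bigr),
\]
and each $\chi_{\tau,\sigma'}\,c_{\tau|\sigma'}\psi$ belongs to $\cD_M$.
\end{lemma}
\begin{proof}
By \eqref{eq:ct} and \eqref{eq:stages}, the left side is
\[
\sum_{Q\supset M}(-1)^{r(Q)-1}\,
\theta_{\sigma'_Q}\bigl(\hat\chi_Q\,c_{\sigma'_Q|\sigma'}\psi\bigr).
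\]
The $Q$ with $\sigma'_Q=\tau$ are obtained by cutting the word $\tau$ at a set of
places containing $D$. The sum of $(-1)^{r(Q)-1}\hat\chi_Q$ over them is
$\chi_{\tau,\sigma'}$. The last assertion follows from Lemma \ref{lem:c} and
\eqref{eq:decay}.
\end{proof}

\begin{lemma}\label{lem:cancel}
For every alcove $B$ we have, almost everywhere on $\mathfrak a_M$,
\[
\sum_{(\nu,\tau):\ B(\nu,\tau)=B}\chi_{\tau,\sigma^\nu}=
\begin{cases}1&\text{if }B=B_0,\\0&\text{if }B\ne B_0.\end{cases}
\]
\end{lemma}
\begin{proof}
The case $r=1$ is trivial, so let $r\ge2$. Fix one presentation $B=B(\nu,\tau)$.
For $0<k<r$ let wall $k$ of $B$ be given by
$b_{\tau_k}-\nu_{\tau_k}=b_{\tau_{k+1}}-\nu_{\tau_{k+1}}$, and let wall $0$ be the
remaining one. Put $h_k=h^\tau_k$ and $h_0=0$. Outside a null set these $r$ numbers
are distinct.

Let $D\subset\{0,\dots,r-1\}$ be the set of walls which separate $B$ from $B_0$. By
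the second description of $\sigma^\nu$, a wall $k\ne0$ belongs to $D$ exactly when
$\tau_{k+1}<_{\sigma^\nu}\tau_k$. Passing by \eqref{eq:rot} to the vertex opposite to
wall $j$ rotates the word $\tau$. The partial sum attached to wall $k$ then becomes
$h_k-h_j$. Hence the sum in question is $\sum_{j=0}^{r-1}x_j$, where
\[
x_j=\prod_{k\in D,\ k\ne j}\bigl(-\one[h_k>h_j]\bigr)
\prod_{k\notin D,\ k\ne j}\one[h_k<h_j].
\]

If $B=B_0$, then $D$ is empty. Only the $j$ with the largest $h_j$ contributes, and
it gives $1$.

If $B\ne B_0$, then $D$ is not empty. Its complement is not empty either, since the
barycentric coordinates of a point of $B_0$ with respect to $B$ cannot all be
negative. All $x_j$ vanish unless $\max_{k\notin D}h_k<\min_{k\in D}h_k$. In that
case exactly two indices contribute, those which attain this maximum and this
minimum. They give $(-1)^{|D|}$ and $(-1)^{|D|-1}$.
\end{proof}

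\begin{proof}[Proof of Proposition \ref{prop:two}]
(1) Let $IJ$ be an order on the blocks of $M$, and put $p=\sum_{i\in I}n_i$. By
\eqref{eq:rot}, translation by $\one_I$ carries $B(0,IJ)$ to $B(0,JI)$, and
$(IJ)^\nu=(JI)^{\nu+\one_I}$. Since $\eta(-\one_I)=\epsilon^p$, Lemma \ref{lem:P}
gives
\[
\cP\theta_{IJ}\phi=\epsilon^p\,\cP\theta_{JI}\phi\qquad(\phi\in\cD_M).
\]
Let $Q$ be standard of type $(p,n-p)$, with Levi factor $L\supset M$. Write
$\sigma_Q=IJ$ and $\sigma_{\bar Q}=JI$. By \eqref{eq:adj}, \eqref{eq:stages} and the
symmetry of $\cP$,
\[
\la(C_{\bar Q}-\epsilon^pC_Q)\cP f,\ \theta^L_\sigma\phi\ra
=\la f,\ \cP\theta_{JI}\phi-\epsilon^{-p}\cP\theta_{IJ}\phi\ra=0.
\]
This holds for all $M\subset L$, $\sigma$ and $\phi$. So $\cP f$ is periodic.

(2) Conjugating \eqref{eq:periodic} by $W$ and taking further constant terms, we get
$C_{JI}\Psi=\epsilon^pC_{IJ}\Psi$. By \eqref{eq:rot}, the function
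\[
\Psi_B=\eta(\nu)^{-1}C_\tau\Psi
\]
therefore depends only on the alcove $B=B(\nu,\tau)$.

Let $\phi\in\cD_M$, and put $\psi_\nu=c(B(\nu,\sigma^\nu),B_0)\phi$. All factors
$c_{ij}$ of this operator and of $c_{\tau|\sigma^\nu}$ have $i<_{\sigma^\nu}j$. So the
two galleries together form a minimal one. For $B=B(\nu,\tau)$ and every
$\sigma^\nu$-deep $\lambda$ we obtain
\begin{equation}\label{eq:gate}
c_{\tau|\sigma^\nu}\psi_\nu=c(B,B_0)\phi,\qquad
\|c(B,B_0)\phi\|_\lambda\le2^{-d(B)}\|\phi\|_\lambda,
\end{equation}
where $d(B)$ is the gallery distance from $B_0$.

The functions $\Lambda\theta_{\sigma^\nu}\psi_\nu$ and $\Lambda\Psi$ lie in $\cS$, by
Lemma \ref{lem:L} and Lemma \ref{lem:trunc}(3). Thus
\[
\la\theta_{\sigma^\nu}\psi_\nu,\Lambda\Psi\ra
=\la\Lambda\theta_{\sigma^\nu}\psi_\nu,\Lambda\Psi\ra
=\la\Lambda\theta_{\sigma^\nu}\psi_\nu,\Psi\ra.
\]
Now Lemmas \ref{lem:P} and \ref{lem:L} give
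\[
\la\cP\theta_\sigma\phi,\Lambda\Psi\ra
=\sum_{\nu,\tau}\bigl\la\chi_{\tau,\sigma^\nu}\,c(B(\nu,\tau),B_0)\phi,\
\Psi_{B(\nu,\tau)}\bigr\ra.
\]
By \eqref{eq:decay} and \eqref{eq:gate}, the left entry is a $V_\pi$-valued function
of size $O_R(2^{-d(B)}e^{-R|H|})$ for every $R$. The right entry has moderate growth,
uniformly in $B$. So the sum converges absolutely, and we may collect the terms
with the same alcove. By Lemma \ref{lem:cancel} only $B_0$ remains. Hence
\[
\la\theta_\sigma\phi,\cP\Lambda\Psi\ra=\la\cP\theta_\sigma\phi,\Lambda\Psi\ra
=\la\phi,C_\sigma\Psi\ra=\la\theta_\sigma\phi,\Psi\ra.
\]
As $M$, $\sigma$ and $\phi$ are arbitrary, $\cP\Lambda\Psi=\Psi$.
\end{proof}

\section{The third step of the proof of Theorem \ref{thm1}}\label{sec:three}

Automorphic forms of type $\kappa$ belong to $\cT$. By Proposition
\ref{prop:two}(2), $\Lambda$ is injective on $\cT^\epsilon$. For
$\Psi,\Psi'\in\cT^\epsilon$ and $R=hR_g$, Propositions \ref{prop:one}(2) and
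\ref{prop:two}(2) give
\begin{equation}\label{eq:star}
\la R\Psi,\Lambda\Psi'\ra=\la R\cP\Lambda\Psi,\Lambda\Psi'\ra
=\la\Lambda\Psi,R^*\cP\Lambda\Psi'\ra=\la\Lambda\Psi,R^*\Psi'\ra.
\end{equation}
Letting $g\to\delta$, we get the same identity for $R=h$. Since $\Lambda$ is
idempotent and self-adjoint, this proves part (1) of the theorem.

Suppose that $f\in\cS$ and $\cP f\in\cT$. This is the case if $f\in R_g\cS$. Then
$\cP f\in\cT^\epsilon$, and for $\Psi\in\cT^\epsilon$
\begin{equation}\label{eq:iso}
\la\Lambda\cP f,\Lambda\Psi\ra=\la f,\cP\Lambda\Psi\ra=\la f,\Psi\ra,\qquad
\|\Lambda\cP f\|^2=\la\cP f,f\ra.
\end{equation}

\begin{lemma}\label{lem:dense}
For $f\in\Lambda\cS$ we have $\Lambda\cP R_g^2f\to f$ in $L^2_\kappa$ as
$g\to\delta$.
\end{lemma}
\begin{proof}
By \eqref{eq:iso} and Proposition \ref{prop:one}(2),
\[
\|\Lambda\cP R_g^2f-f\|^2
=\la\cP f,R_g^4f\ra-2\Re\la\cP f,R_g^2f\ra+\|f\|^2.
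\]
This tends to $\|f\|^2-\la\cP f,f\ra$, which is $0$ by Proposition
\ref{prop:one}(3).
\end{proof}

In particular $\Lambda\cT^\epsilon$ is dense in $\Lambda L^2_\kappa$. Define
$R_g^\circ$ on this subspace by $R_g^\circ\Lambda\Psi=\Lambda R_g\Psi$. It is
symmetric by \eqref{eq:star}. For $u=\Lambda\Psi$ we have $R_g\Psi=\cP R_gu$. So
\eqref{eq:iso} and Proposition \ref{prop:one}(1) give
\[
\|R_g^\circ u\|^2=\la\cP R_gu,R_gu\ra\ll|R_gu|_N^2.
\]
By Lemma \ref{lem:trunc}(4), $R_g^\circ$ extends to a compact self-adjoint operator
on $\Lambda L^2_\kappa$.

The identity $(R_g^\circ)^2u=\Lambda R_g\cP R_gu$ extends to all
$u\in\Lambda L^2_\kappa$ by continuity, and $R_g\cP R_gu\in\cT^\epsilon$. Hence an
eigenvector of $R_g^\circ$ with eigenvalue $\mu\ne0$ has the form $\Lambda\Psi$, where
$\Psi\in\cT^\epsilon$ and $R_g\Psi=\mu\Psi$. The space of these $\Psi$ is finite
dimensional and stable under $\cH$, so it consists of automorphic forms. By part
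(1), $\cH$ acts on it by commuting normal operators. It is therefore spanned by
periodic eigenforms.

It follows that the closed span of the truncated periodic eigenforms contains the
range of every $R_g^\circ$. For $f\in\Lambda\cS$ this range contains
$\Lambda\cP R_g^2f=R_g^\circ\Lambda\cP R_gf$. By Lemma \ref{lem:dense}, the closed
span is all of $\Lambda L^2_\kappa$. Periodic eigenforms with different characters
of $\cH$ have orthogonal truncations, by part (1). So we can choose an orthonormal
basis as required.

Finally, if $\Omega\Psi=\omega\Psi$, then $R_g$ multiplies $\Psi$ by
$\int g(b)\cosh(b\sqrt\omega)\,db$. For $\omega$ in a bounded set and $g$ of small
support, this has modulus at least $1/2$. By compactness of $R_g^\circ$, only
finitely many basis vectors have such an $\omega$. This proves Theorem
\ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

Take $\kappa$ trivial. Let $v$ be a spherical vector of
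$\pi=\pi_1\otimes\dots\otimes\pi_r$, and let $\sigma$ be the standard order. By the
formula of Gindikin--Karpelevich and Langlands \cite{La}, $c_{ij}$ multiplies
$e^{\la s,H\ra}v$ by $S_{ij}(s_i-s_j)$. The exponential factor in $S_{ij}$ comes
from \eqref{eq:a}. The functional equation gives $S_{ij}(z)S_{ji}(-z)=1$.

Let $E(s)$ be the meromorphic continuation of $\theta_\sigma(e^{\la s,H\ra}v)$. The
singularities of a cuspidal Eisenstein series are those of its cuspidal constant
terms \cite[IV.1]{MW}. So $E$, and the corresponding series on Levi subgroups, are
holomorphic at the given point $s$. Formula \eqref{eq:ct} remains valid there.

Let $Q$ be of type $(p,n-p)$. In \eqref{eq:ct} for $Q$ and for $\bar Q$, the same
elements $w$ occur, with the same Eisenstein series on $L'$. Fix $w$, and write
$\sigma_{Q'}=IJ$, so that $\sum_{i\in I}n_i=p$. The two scalar factors are
$c_{IJ|\sigma}(s)$ and $c_{JI|\sigma}(s)$. By \eqref{eq:betheL},
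\[
\frac{c_{JI|\sigma}(s)}{c_{IJ|\sigma}(s)}
=\prod_{i\in I,\ j\in J}S_{ij}(s_i-s_j)
=\prod_{i\in I}\prod_{j\ne i}S_{ij}(s_i-s_j)=\epsilon^p.
\]
Hence $E(s)$ is periodic.

Since the pairs $(\pi_i,s_i)$ are distinct, the terms of $C_\sigma E(s)$ belong to
different representations of $M(\A)$. One of them is $e^{\la s,H\ra}v$. So $E(s)$ is
a nonzero periodic eigenform. By Theorem \ref{thm1}(1), $\Lambda E(s)\ne0$, and the
eigenvalue of $h^*$ is the complex conjugate of that of $h$. The $\pi_i$ are
unitary, so this means that
\[
\boxplus_i\,\pi_i|\det|^{s_i}\qquad\text{and}\qquad
\boxplus_i\,\pi_i|\det|^{-\bar s_i}
\]
have the same Satake parameters at all finite places. By the theorem of Jacquet
and Shalika \cite[Theorem 4.4]{JS}, their cuspidal summands agree up to order. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec:thm3}

\subsection{The solutions}
The function $\Theta$ is holomorphic for $\Re(z)\ge0$ and satisfies
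$\Theta(z)\Theta(-z)=1$. Moreover $|\Theta(z)|=1$ for $\Re(z)=0$ and $|\Theta(z)|<1$
for $\Re(z)>0$; see \cite{LS} or \cite[Lemma 9.1]{KKS}. Let $s\in\mathcal Z$, and
choose $i$ with $\Re(s_i)$ maximal. Equation $i$ of \eqref{eq:bethexi} forces
$\Re(s_j)=\Re(s_i)$ for all $j$. So $s=\sqrt{-1}\,\gamma$ with $\gamma$ real.

For real $x$ write $\Theta(\sqrt{-1}\,x)=\exp(-\sqrt{-1}\,\vartheta(x))$, with
$\vartheta$ smooth and odd. The Hadamard product and Stirling's formula give
\begin{equation}\label{eq:phase}
\vartheta'(x)=t+2\Re\frac{\xi'}{\xi}(1+\sqrt{-1}\,x)\gg\frac1{1+x^2},
\qquad\vartheta(x)\sim x\log|x|\quad(|x|\to\infty).
\end{equation}
Put $\Phi_i(\gamma)=\sum_j\vartheta(\gamma_i-\gamma_j)$. On the hyperplane
$\sum\gamma_i=0$, the map $\Phi$ is the gradient of
$\sum_{i<j}\int_0^{\gamma_i-\gamma_j}\vartheta$. This function has positive definite
Hessian and grows faster than linearly. So $\Phi$ is a diffeomorphism of the
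hyperplane. The system reads $\Phi_i\equiv-\arg\epsilon\pmod{2\pi}$, and hence its
solutions are simple. By the matrix-tree theorem, the Jacobian of
$(\Phi_i)_{i<n}$ with respect to $(\gamma_i-\gamma_n)_{i<n}$ is $J(s)>0$.

\subsection{The Eisenstein series}
For $F=\Q$ we have
$Y_{M_0}/K_f=\mathfrak a_{M_0}\times(\{\pm1\}^n\backslash O(n))$. We give
$\mathfrak a_{M_0}$ the measure $dH_1\cdots dH_{n-1}$. This determines the measure on
the second factor, and so the norm on $V$.

The vectors of $\kappa_0$ fixed by $\{\pm1\}^n$ are the polynomials of degree $n$ which
are odd in every variable. They are the multiples of $x_1\cdots x_n$. So $V$ is
irreducible under $O(n)$, and $W$ acts on it by the sign character. Under rotations
of the $(i,j)$-plane, $x_1\cdots x_n$ has the weights $\pm2$, and
\[
\int_\R\frac{\exp(\pm2\sqrt{-1}\arctan u)}{(1+u^2)^{(z+1)/2}}\,du
=\frac{z-1}{z+1}\int_\R\frac{du}{(1+u^2)^{(z+1)/2}}.
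\]
Therefore $c_{ij}$ multiplies $e^{\la s,H\ra}v$, for every $v\in V$, by
\[
e^{-tz}\,\frac{z-1}{z+1}\,\frac{\hat\zeta(z)}{\hat\zeta(z+1)}=\Theta(z),
\qquad z=s_i-s_j.
\]

Let $E_\tau(s,v)$ be the continuation of $\theta_\tau(e^{\la s,H\ra}v)$. Let $\sigma$
be the standard order, and put $E=E_\sigma$. With
$\mu_w(s)=\operatorname{sgn}(w)\prod_{i<j,\ w(i)>w(j)}\Theta(s_i-s_j)$, the constant
term and the functional equations are
\begin{equation}\label{eq:fe}
\begin{gathered}
C_\sigma E(s,v)=\sum_w\mu_w(s)\,e^{\la ws,H\ra}v,\\
E(s,v)=\mu_w(s)E(ws,v),\qquad E_\tau(s,v)=c_{\sigma|\tau}(s)E(s,v).
\end{gathered}
\end{equation}
Since $\Theta(0)=1$, the series $E(s,v)$ vanishes at imaginary $s$ with two equal
coordinates. Let $\mathcal Z^+$ be the set of $s\in\mathcal Z$ with strictly
decreasing imaginary parts. For $s\in\mathcal Z^+$ and $v\ne0$, the argument of
Section \ref{sec:thm2} shows that $E(s,v)$ is a nonzero periodic eigenform.

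By Theorem \ref{thm1}(1) and Schur's lemma, the functions $\Lambda E(s,v)$ in the
theorem are nonzero and mutually orthogonal. By Lemma \ref{lem:L}, they are
orthogonal to $\theta_\tau\cD_M$ for $M\ne M_0$. So they lie in $\Lambda L^2_0$.

\subsection{Poisson summation}
Let $f$ be a linear combination of functions $R_g^2\theta_\sigma\phi_0$ with
$\phi_0\in\cD_{M_0}$. Then $f=\theta_\sigma\phi$, where all derivatives of $\phi$ lie
in $\cD_{M_0}$. The transform $\hat\phi(s)=\int\phi(H)e^{-\la s,H\ra}dH$ is entire and
decreases rapidly in vertical strips.

By Lemma \ref{lem:P} and Fourier inversion, $\la\cP f,f\ra$ is the absolutely
convergent sum over $\nu\in X$ of
\[
\eta(\nu)\int_{\Re(s)=\lambda}c(B(\nu,\sigma^\nu),B_0)(s)\,
\la E_{\sigma^\nu}(s,\hat\phi(s)),f\ra\,ds,
\]
where $\lambda$ is $\sigma^\nu$-deep and
$ds=(2\pi)^{1-n}\prod_{i<n}d(\gamma_i-\gamma_n)$. By \eqref{eq:adj} and \eqref{eq:ct},
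the integrand is a finite sum of entire functions, rapidly decreasing in vertical
strips, times products of $\Theta(s_i-s_j)$ with $i<_{\sigma^\nu}j$. So we may move
$\lambda$ to $0$.

We now replace $E_{\sigma^\nu}$ by $c_{\sigma|\sigma^\nu}E$. Since
$\Theta(z)\Theta(-z)=1$, the total scalar factor depends only on the end points $B_0$
and $B(\nu,\sigma)=B_0+\nu$. It equals
\[
\prod_{i<j}\Theta(s_i-s_j)^{\nu_i-\nu_j}=\exp(-\sqrt{-1}\,\la\nu,\Phi(\gamma)\ra).
\]
Put $G_f(s)=\la E(s,\hat\phi(s)),f\ra$. By \eqref{eq:phase}, $G_f/J$ is continuous and
rapidly decreasing as a function of $\Phi$. Taking $\nu_n=0$ and applying Poisson
summation in $\Phi_1,\dots,\Phi_{n-1}$, we obtain
\[
\la\cP f,f\ra=\sum_{s\in\mathcal Z}\frac{G_f(s)}{J(s)}.
\]

For $s\in\mathcal Z^+$ put $\hat f(s)=\sum_w\overline{\mu_w(s)}\,\hat\phi(ws)\in V$. By
\eqref{eq:fe}, $\la f,E(s,v)\ra=\la\hat f(s),v\ra$ and
\[
\sum_wG_f(ws)=\la E(s,\hat f(s)),f\ra=\|\hat f(s)\|^2.
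\]
Together with \eqref{eq:iso}, this shows that $u=\Lambda\cP f$ satisfies
\begin{equation}\label{eq:parseval}
\|u\|^2=\sum_{s\in\mathcal Z^+}\sum_v\frac{|\la u,\Lambda E(s,v)\ra|^2}{J(s)}.
\end{equation}

By Lemma \ref{lem:L}, $\Lambda$ preserves $\theta_\sigma\cD_{M_0}$, which is dense in
$L_0^2$. So by Lemma \ref{lem:dense}, the closure of the space of these $u$ contains
$\Lambda L^2_0$. Thus \eqref{eq:parseval} holds on $\Lambda L^2_0$, and our orthogonal
family is complete. Taking $u=\Lambda E(s,v)$ in \eqref{eq:parseval} gives
$\|\Lambda E(s,v)\|^2=J(s)$. \qed

\section{Proof of Lemma \ref{lem:trunc}}\label{sec:trunc}

Let $H_0=H_{P_0}$, where $P_0=M_0U_0$ is the standard Borel subgroup. Let $Q=LU$ be
standard, and let $y$ lie in a Siegel set of $Y_L$ with $\hat\chi_Q(y)=1$. The partial
sums of $H_0(y)$ are nonnegative at the ends of the blocks, and concave up to a
bounded error inside them. So they are bounded below. By \eqref{eq:red}, the height
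of $y$ in $Y_L$ is then at most a constant times a power of the height of $uy$ in
$[G]$, for all $u\in U(\A)$.

It follows that $\hat\chi_QC_Qf$ is rapidly decreasing for $f\in\cS$. For $f\in\cM$
it follows that
\[
|\theta_Q\hat\chi_QC_Qf(x)|\ll\|x\|^N\,\theta_Qe^{\la\lambda,H\ra}(x)
\]
with $\lambda$ deep. So $\Lambda$ preserves $\cS$ and $\cM$. It is self-adjoint by
\eqref{eq:adj}.

For (2) it suffices to treat a standard maximal $Q$, with fundamental weight
$\varpi$. We follow the proof of \cite[Lemma 1.1]{Ar}. The Bruhat decomposition
expresses the constant term of $\Lambda f$ along $Q$ at $x$ as a sum over $w\in W$
and an integral over elements $u\in U_0(\A)$. Write
$H_0(wux)-T=\sum b_\alpha\alpha^\vee$ in terms of the simple coroots. The alternating
sum over parabolic subgroups in the integrand vanishes unless $b_\alpha>0$ when
$\varpi(w^{-1}\alpha^\vee)<0$, and $b_\alpha\le0$ when
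$\varpi(w^{-1}\alpha^\vee)>0$. In that case, for some $u'\in U_0(\A)$,
\begin{align*}
0&\ge\varpi\bigl(w^{-1}(H_0(wux)-T)\bigr)\\
&=\varpi(H_0(x)-T)+\varpi(w^{-1}H_0(wu'))+\varpi(T-w^{-1}T).
\end{align*}
Arthur uses the regularity of $T$ only to make the sum of the last two terms
nonnegative. Here each of them is nonnegative. For the last one this holds because
$T$ is dominant. For the other, a reduced decomposition of $w$ writes
$w^{-1}H_0(wu')$ as a combination of positive coroots whose coefficients are values
of the function $\ell\ge0$ in the proof of Lemma \ref{lem:c}. Hence
$\varpi(H_0(x)-T)\le0$. So the constant terms of every $\Lambda f$ have the support
stated in (2).

Let $\Lambda'$ be the truncation for some $t'\ge t$. By what we have just proved,
$\Lambda'\Lambda=\Lambda$. The case $t'=t$ completes (1). By duality
$\Lambda\Lambda'=\Lambda$. For large $t'$, the operator $\Lambda'$ maps $\cT$
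continuously to $\cS$ \cite[Lemma 1.4]{Ar}. This gives (3).

Let $u\in\Lambda L^2_\kappa$. Property (2) passes to $u$ by continuity. The kernel of
$R_g$ has compact support, so $R_gu=\Lambda'R_gu$ for a large $t'$ which does not
depend on $u$. Since $R_g$ maps $L^2_\kappa$ continuously to $\cT$, the image of the
unit ball of $\Lambda L^2_\kappa$ is bounded in $\cS$ and locally equicontinuous.
Ascoli's theorem gives (4). \qed

\end{document}
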